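\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

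\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The degrees of CM counterexamples to the local-global principle for divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every imaginary quadratic order $\calO$ and every prime power $p^n$ we determine the degrees of the number fields over which an elliptic curve with CM by $\calO$ can violate the cohomological local-global principle for divisibility by $p^n$. This completes a theorem of Creutz and Lu, and corrects it for $j=0,1728$. For odd $p$ not split in the CM field we show, with one exception, that the degrees in which divisibility itself fails, in the Mordell--Weil group or in the Weil--Ch\^atelet group, are exactly $p$ times larger. This gives a formula for the least degree of a CM counterexample in either group. It has size $p^{5/2+o(1)}$, whereas the previous lower bound has size $p^{3/2+o(1)}$.
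\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $L$ and let $N$ be a positive integer. Dvornicich and Zannier \cite{DZ1} asked whether a point of $E(L)$ that lies in $NE(L_v)$ for almost all places $v$ must lie in $NE(L)$. One can also impose the local hypothesis at every place. In that form the question makes sense for $\HH^1(L,E)$ as well, where it includes Cassels' question \cite[Problem 1.3]{Cassels} of whether $\Sha(E/L)\subset N\HH^1(L,E)$.

The answers are positive when $N$ is prime. Over $\Q$ they are positive for all powers of a prime $p\ge5$ \cite{PRV2,LW}, and can be negative for powers of $2$ and $3$ \cite{DZ2,Creutz1,Creutz2}. Over fields of a given degree they are positive for powers of all large primes \cite{PRV1,CS}. The Galois images that can occur in a counterexample are studied in \cite{Ranieri,AP}. The usual route to a positive answer is to prove the following stronger property, for which we keep the name used in \cite{CL}.

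\begin{Definition}\label{def:lgp}
For a finite set $S$ of places of $L$, let $\Sha^1(L,E[N];S)$ be the group of classes in $\HH^1(L,E[N])$ that vanish in $\HH^1(L_v,E[N])$ for all $v\notin S$. The \textsf{local-global principle holds for $(E/L,N)$} if all of these groups are zero.
\end{Definition}

It is enough to consider $N=p^n$ with $n\ge2$. Let $\calO$ be an order of conductor $f$ and discriminant $\Delta$ in an imaginary quadratic field $K$. Put $w=\#\calO^\times$, $j=j(\calO)$ and $k=\Q(j)$. By an \textsf{$\calO$-curve of degree $d$} we mean an elliptic curve $E/L$ with $j(E)=j$ and $[L:k]=d$.

Creutz and Lu \cite[Theorem 1.2]{CL} gave lower bounds for the degree of an $\calO$-curve for which the principle fails with $p$ odd. There is no such curve if $p\nmid\Delta$ and $p$ splits in $K$. Their bound is $(p^2-1)/2$, or $(p^2-1)/3$ for $j=0$, if $p\nmid\Delta$ and $p$ is inert, and it is $(p-1)/2$ if $p\mid\Delta$. When $p\nmid f$ they constructed examples of these degrees with $N=p^2$. This leaves open the prime $2$ and the exact bound at primes dividing $f$. It also leaves open whether the bounds are sharp for the divisibility questions themselves, since a failure of the principle need not produce a counterexample to any of them.

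Our first theorem treats all orders and all prime powers. For $n\ge2$ define $t=t(\calO,p^n)$ as follows. If $p$ is odd,
\[
t=\begin{cases}
\infty & \text{if $p\nmid\Delta$ and $p$ splits in $K$,}\\
(p^2-1)/w & \text{if $p\nmid\Delta$ and $p$ is inert in $K$,}\\
(p-1)/2 & \text{if $p\mid\Delta$, $p$ does not split in $K$ and $n>v_p(\Delta)$,}\\
p(p-1)/2 & \text{in all other cases with $p\mid\Delta$.}
\end{cases}
\]
If $p=2$,
\[
t=\begin{cases}
\infty & \text{if $\Delta\equiv1\bmod8$ and $n=2$,}\\
6/w & \text{if $\Delta\equiv5\bmod8$,}\\
2 & \text{if $\Delta\equiv0\bmod8$ and $n=2$,}\\
1 & \text{in all other cases.}
\end{cases}
\]
By convention $\infty$ divides no positive integer.

\begin{Theorem}\label{thm:main1}
Let $p$ be a prime and $n\ge2$. There is an $\calO$-curve $E/L$ of degree $d$ such that the local-global principle fails for $(E/L,p^n)$ if and only if $t(\calO,p^n)$ divides $d$.
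\end{Theorem}

For $j=0,1728$ and $p$ odd and inert, $t$ is half the bound stated in \cite[Theorem 1.2(1)(b)]{CL}, so that statement needs correcting. See Remark~\ref{rem:twists} and the example in Section~\ref{sec:p=3}.

Our second theorem shows that divisibility satisfies a local-global principle well beyond the range in which Definition~\ref{def:lgp} holds, and says exactly how far.

\begin{Theorem}\label{thm:main2}
Let $p$ be an odd prime that does not split in $K$, with $(\Delta,p)\ne(-3,3)$, and let $n\ge2$. The following conditions on $d\ge1$ are equivalent.
\begin{enumerate}
\item[(a)] $p\cdot t(\calO,p^n)$ divides $d$.
\item[(b)] Some $\calO$-curve $E/L$ of degree $d$ has an $L$-rational point that is divisible by $p^n$ in $E(L_v)$ for almost all $v$, but not in $E(L)$.
\item[(c)] Some $\calO$-curve $E/L$ of degree $d$ has an $L$-rational point that is divisible by $p^n$ in $E(L_v)$ for all $v$, but not in $E(L)$.
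\item[(d)] For some $\calO$-curve $E/L$ of degree $d$, there is an element of $\HH^1(L,E)$ that is divisible by $p^n$ in $\HH^1(L_v,E)$ for all $v$, but not in $\HH^1(L,E)$.
\item[(e)] Some $\calO$-curve $E/L$ of degree $d$ has $\Sha(E/L)\not\subset p^n\HH^1(L,E)$.
\end{enumerate}
\end{Theorem}

Finiteness of $\Sha$ is not assumed. The extra factor $p$ comes from a ramification argument in the formal group at a place above $p$ (Proposition~\ref{prop:local}). Section~\ref{sec:examples} shows that none of the hypotheses on $p$ can be dropped. For $p=2$, and for split $p$ dividing $f$, we do not determine the degrees in each of (b)--(e) for every order. This does not prevent us from finding the minimum over all orders. Let $h_p$ be the least class number of an imaginary quadratic field in which $p$ ramifies.

\begin{Corollary}\label{cor:min}
Let $n\ge2$. Let $d_1$ be the least value of $[L:\Q]$ for which the local-global principle fails for $(E/L,p^n)$ with $E$ a CM curve. Let $d_2$ be the least value of $[L:\Q]$ for which a CM curve over $L$ has the property in any chosen one of \textup{(b)--(e)}. Then $d_1=d_2=1$ for $p\le3$, and
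\[
d_1=h_p\,\frac{p-1}{2},\qquad d_2=h_p\,\frac{p(p-1)}{2}\qquad\text{for }p\ge5.
\]
\end{Corollary}

The first few values are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
$p$ & $2$ & $3$ & $5$ & $7$ & $11$ & $13$ & $17$ & $19$ & $23$\\\hline
$d_1$ & $1$ & $1$ & $4$ & $3$ & $5$ & $12$ & $16$ & $9$ & $22$\\\hline
$d_2$ & $1$ & $1$ & $20$ & $21$ & $55$ & $156$ & $272$ & $171$ & $506$\\\hline
\end{tabular}
\end{center}
The entries $16$ and $22$ come from $\Delta=-51$ and $\Delta=-115$. They replace the entries $32$ and $33$ in the table of \cite{CL}.

By Siegel's theorem $h_p=p^{1/2+o(1)}$, so $d_1=p^{3/2+o(1)}$ and $d_2=p^{5/2+o(1)}$. Thus for CM curves over fields of absolute degree $D$, all the divisibility questions above have a positive answer for powers of any prime $p\gg_\varepsilon D^{2/5+\varepsilon}$. The exponent $2/5$ is optimal. The bounds of \cite{CL} give $2/3$.

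\section{Group theoretic results}\label{sec:groups}

Put $R=\calO\otimes\Z_p$, $K_p=K\otimes\Q_p$, $W=K_p/R$ and $V_n=p^{-n}R/R\subset W$. Let $c$ be the conjugation $x\mapsto\bar x$ of $K_p$. The group $\calN=R^\times\rtimes\langle c\rangle$ acts $\Z_p$-linearly on $R$ and on $W$, with $\det\alpha=\Nm\alpha$ and $\det(\alpha c)=-\Nm\alpha$. For a closed subgroup $G\subset\calN$ we write $G'=G\cap R^\times$.

If $p$ is odd or $\Delta$ is even, then $R=\Z_p[\eps]$ with $\eps^2=\delta:=\Delta/4$ and $\bar\eps=-\eps$. The ring $R$ is local unless $p\nmid\Delta$ and $p$ splits in $K$. When it is local we let $\mm$ be its maximal ideal and put $U=1+\mm$. In that case $R/p$ is $\F_{p^2}$ or $\F_p[x]/(x^2)$. So $W[\mm]\subset V_1$ is a simple $R$-module, and it is contained in every nonzero $R$-submodule of $W$.

\begin{Definition}
A continuous cocycle $\xi:G\to V_n$ satisfies the \textsf{local condition at $g\in G$ in $V_n$} if $\xi(g)\in(g-1)V_n$. The classes of cocycles satisfying this for all $g$ form the subgroup $\HH^1_*(G,V_n)$ of $\HH^1(G,V_n)$.
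\end{Definition}

A cocycle satisfying all the local conditions factors through the image of $G$ in the automorphism group of $V_n$. The link with Definition~\ref{def:lgp} is the following standard consequence of Chebotarev's theorem; see the proof of \cite[Lemma 2.2]{CL}.

\begin{Lemma}\label{lem:sha}
Let $G$ be the image of the $p$-adic representation of an elliptic curve $E/L$. Inflation identifies $\Sha^1(L,E[p^n];S)$ with a subgroup of $\HH^1_*(G,E[p^n])$. It is the whole group if $S$ contains the places above $p$ and the places of bad reduction.
\end{Lemma}

All of our nonzero classes will come from cocycles $G\to V_1$ that are not coboundaries in $W$. If such a cocycle satisfies the local conditions in $V_m$, then it gives a nonzero element of $\HH^1_*(G,V_n)$ for every $n\ge m$. This way of raising the exponent is used in \cite{Creutz2}.

\begin{Lemma}\label{lem:reduce}
Let $G\subset\calN$ be closed.
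\begin{enumerate}
\item If $p$ is odd, restriction $\HH^1(G,V_n)\to\HH^1(G',V_n)$ is injective, and $\HH^1_*(G,V_n)$ is the preimage of $\HH^1_*(G',V_n)$.
\item If $R$ is local and $G'\not\subset U$, then $\HH^1(G,V_n)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For odd $p$, restriction to a subgroup of index at most $2$ is injective. Applying this to $G$ and to its procyclic subgroups gives (1). In (2), the elements of $G'$ of finite order prime to $p$ form a nontrivial normal subgroup of $G$. It has order prime to $p$ and no nonzero fixed vector, so inflation-restriction gives the claim.
\end{proof}

\subsection{Split case}

\begin{Lemma}\label{lem:split}
Suppose that $p\nmid\Delta$ and $p$ splits in $K$. If $p$ is odd or $p^n=4$, then $\HH^1_*(G,V_n)=0$ for all $G$. If $p=2$ and $n\ge3$, then $\HH^1_*(\calN,V_n)\ne0$.
\end{Lemma}

\begin{proof}
Here $R=\Z_p\times\Z_p$ and $c$ swaps the factors. If $G\ne G'$ then $V_n$ is induced from $G'$, so restriction to $G'$ is injective by Shapiro's lemma. Thus for the first claim we may assume $G=G'$. Then $G$ acts on each factor of $V_n$ through a cyclic group. Each component of a cocycle satisfying the local conditions factors through that cyclic group, and is therefore a coboundary.

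For the second claim we use the class from Wang's counterexample to Grunwald's theorem. For $x\in\Z_2^\times$ let $\psi(x)\in\frac12\Z/\Z$ be nonzero exactly when $x\equiv\pm3\bmod8$. Then $\xi((x,y)c^i)=(\psi(x),\psi(y))$ is a cocycle $\calN\to V_1$. The local condition in $V_3$ is clear on $R^\times$. Let $g=(x,y)c$. If $\psi(x)=\psi(y)$, then $\xi(g)\in(g-1)V_1$. Otherwise $g^2=xy\equiv\pm3\bmod8$, so $(g-1)V_3\supset(g^2-1)V_3\supset V_1$. If $\xi$ were the coboundary of $u\in W$, then $\xi(-1)=0$ would force $u\in V_1$, and $\xi$ would vanish on $R^\times$. It does not.
\end{proof}

\subsection{Inert case}

For inert $p$ and $n=2$ the next cocycle is that of \cite[Lemma 2.6]{CL}. It also works when $p\mid\Delta$.

\begin{Lemma}\label{lem:inert}
Suppose that $p$ is odd and $R$ is local. Let $G=(1+pR)\rtimes\langle c\rangle$. Then
\[
\xi\bigl((1+pa+pb\eps)c^i\bigr)=a/p\qquad(a,b\in\Z_p)
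\]
defines a nonzero element of $\HH^1_*(G,V_n)$ for every $n\ge2$.
\end{Lemma}

\begin{proof}
The map $\xi$ is a homomorphism with values in $V_1^G$. If $g=1+p(a+b\eps)$ and $p\nmid a$, then $a+b\eps$ is a unit, so $(g-1)V_2=V_1$. By Lemma~\ref{lem:reduce}(1) all local conditions hold in $V_2$. If $\xi$ were the coboundary of $x\in W$, we would have $px=1/p$ and $p\eps x=0$, although $\eps/p\ne0$ in $W$.
\end{proof}

\subsection{Ramified case}

In this subsection $p$ is odd and $r:=v_p(\Delta)\ge1$, so that $\mm=(p,\eps)$. The order $R$ is non-maximal exactly when $r\ge2$.

\begin{Lemma}\label{lem:U}
Suppose $r\ge2$. Then $1+g+\dots+g^{p-1}\in pR^\times$ for all $g\in U$. The group $U$ is isomorphic to $\Z_p^2$, with generators $1+p$ and $1+\eps$. Each subgroup of index $p$ in $U$ is of the form $1+I$ for an ideal $I\supset p\mm$.
\end{Lemma}

\begin{proof}
We have $\mm^2=p\mm$. So the sum, which equals $\sum_{i=1}^p\binom pi(g-1)^{i-1}$, is congruent to $p$ modulo $p\mm$. In particular $U$ is torsion free. It has rank $2$ over $\Z_p$, and $U/(1+\mm^2)\simeq\mm/\mm^2\simeq\F_p^2$, so $U^p=1+\mm^2$. The remaining claims follow, because every subgroup between $\mm^2$ and $\mm$ is an ideal.
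\end{proof}

The cocycle below is a form of the one used by Ranieri \cite{Ranieri} and in \cite[Lemma 2.7]{CL}. We determine exactly when it satisfies the local conditions.

\begin{Lemma}\label{lem:ramified}
Let $G=U\rtimes\langle-c\rangle$ and $n\ge2$. Define $\xi:G\to V_1$ by
\[
\xi\bigl((a+b\eps)(-c)^i\bigr)=\frac1p\Bigl(b+\frac{b^2}{2}\eps\Bigr).
\]
\begin{enumerate}
\item If $p$ does not split in $K$ and $n>r$, then $\xi$ defines a nonzero element of $\HH^1_*(G,V_n)$.
\item Otherwise $\HH^1_*(U,V_n)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $U$ the coordinate $b\bmod p$ is additive, and $a+b\eps$ acts on $V_1$ as $1+b\eps$. This gives the cocycle relation on $U$. It extends to $G$ because $\xi(\bar g)=-c\,\xi(g)$ for $g\in U$. If $\xi|_U$ were the coboundary of $x\in W$, then $\xi(1+p)=0$ would give $x\in V_1$. This is impossible, as $\xi(1+\eps)\notin\eps V_1$.

Let $g=a+b\eps\in U$. If $p\mid b$ then $\xi(g)=0$. If $p\nmid b$, then $\xi(g)$ generates $V_1$ over $R$, and $R/(g-1)\simeq\Z_p/\Nm(g-1)$. The local condition in $V_n$ says that $p^{n-1}\in(g-1,p^n)$, which is equivalent to
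\begin{equation}\label{eq:cond}
v_p\bigl((a-1)^2-\delta b^2\bigr)<n.
\end{equation}
If $\delta$ is not a square in $\Q_p$, the left side is at most $r$, with equality for $a=1$. If $\delta$ is a square, then \eqref{eq:cond} fails for $a=1+\sqrt\delta$ and $b=1$. Together with Lemma~\ref{lem:reduce}(1) this proves (1). It also shows that in case (2) the class of $\xi|_U$ is not in $\HH^1_*(U,V_n)$.

In case (2) we have $r\ge2$. A class in $\HH^1_*(U,V_n)$ is represented by a cocycle vanishing at $1+p$. As $U$ is abelian, this cocycle takes values in $V_1$. By Lemma~\ref{lem:U} its class is determined by its value at $1+\eps$ modulo $\eps V_1$. So the class is a multiple of that of $\xi|_U$, and it must be zero.
\end{proof}

\subsection{The prime $2$}

Let $p=2$. Most of our cocycles have the form $g\mapsto\psi(g)P$, where $\psi:G\to\Z/2$ is a homomorphism and $P\in V_1^G$ is nonzero. As in Lemma~\ref{lem:split}, $\psi P$ is not a coboundary in $W$ provided that
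\begin{equation}\label{eq:nontriv}
-1\in G,\qquad\psi(-1)=0,\qquad\psi\ne0\text{ on }G\cap(1+2R).
\end{equation}

\begin{Lemma}\label{lem:2inert}
If $\Delta\equiv5\bmod8$ and $G=(1+2R)\rtimes\langle c\rangle$, then $\HH^1_*(G,V_n)\ne0$ for all $n\ge2$.
\end{Lemma}

\begin{proof}
Take $P=1/2$ and $\psi((1+2x)c^i)=\Tr x\bmod2$. Then \eqref{eq:nontriv} holds. If $g=1+2x$ and $\psi(g)\neq0$, then $x$ is a unit and $(g-1)V_2=V_1$. If $g\notin G'$, then $g$ acts on $V_1\simeq\F_4$ as the Frobenius, so $P\in(g-1)V_1$.
\end{proof}

\begin{Lemma}\label{lem:2even}
Suppose that $\Delta=4\delta$ is even and $n\ge2$.
\begin{enumerate}
\item If $\delta$ is odd or $n\ge3$, then $\HH^1_*(G,V_n)\ne0$ for some $G$ with $\pm G=\calN$.
\item If $\delta$ is even, then $\HH^1_*(G,V_2)\ne0$ for some $G$ with $[\calN:\pm G]=2$, but for no $G$ with $\pm G=\calN$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P$ be the nonzero element of $W[\mm]$. The kernel of the action of $\calN$ on $V_1$ is $G_0=(1+2R)\rtimes\langle c\rangle$, of index $2$. We have $P\in(g-1)V_m$ in each of the following cases:
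\begin{enumerate}
\item[(i)] $g\notin G_0$;
\item[(ii)] $g\in R^\times$ and $g\not\equiv1\bmod2^m$;
\item[(iii)] $g\in G_0\setminus R^\times$ and $v_2(1+\det g)\le m$.
\end{enumerate}
Indeed, in (i) we have $(g-1)V_1=\{0,P\}$, and in (ii) $(g-1)V_m$ is a nonzero $R$-module. In (iii) $g$ has trace zero, so $(g-1)/2$ is an endomorphism of $R$ with determinant $(1+\det g)/4$, and therefore $(g-1)R\supset2^{m-1}R$. Since all traces from $R$ are even, (ii) applies to every $g\in R^\times$ with $\det g\not\equiv1\bmod2^{m+1}$.

\smallskip\noindent\textbf{Part (1).}
If $\delta$ is odd, take $G=\calN$ and let $\psi(g)=1$ exactly when $\det g\equiv\pm3\bmod8$. By (i)--(iii), $\psi P$ satisfies the local conditions in $V_2$. As $\psi(1+2\eps)=1$, \eqref{eq:nontriv} holds.

If $\delta\equiv0,2\bmod8$, all determinants are $\pm1\bmod8$. Take $G=\calN$ and let $\psi(g)=1$ exactly when $\det g\equiv\pm9\bmod16$. By (i)--(iii), $\psi P$ satisfies the local conditions in $V_3$. As $\psi(3)=1$, \eqref{eq:nontriv} holds.

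If $\delta\equiv6\bmod8$ take $G=\calN$, and if $\delta\equiv4\bmod8$ take $G=\{(a+b\eps)c^i:a\equiv1\bmod4\}$. Define $\lambda:G\to\Z/4$ by $\det g\equiv\pm5^{\lambda(g)}\bmod16$. Then $\lambda(g)$ is odd exactly when $b$ is odd, that is, when $g\notin G_0$. So we obtain a cocycle by setting
\[
\xi(g)=0,\quad\frac12,\quad\frac\eps2,\quad\frac{1+\eps}2\qquad\text{for }\lambda(g)=0,1,2,3\text{ respectively.}
\]
Here $P=\eps/2$, so for $\lambda(g)=2$ the local condition in $V_3$ follows from (ii) and (iii). For odd $\lambda(g)$, the determinant of $g-1$ is $(a-1)^2-\delta b^2$ or $1+\det g$, and it is not divisible by $8$. Hence $(g-1)V_3\supset V_1$. Finally suppose that $\xi$ is the coboundary of $x+y\eps$, with $x,y\in\Q_2$. From $\xi(c)=0$ we get $2y\in\Z_2$, so $\xi(1+\eps)=x\eps$ in $W$. This is impossible because $\lambda(1+\eps)$ is odd.

\smallskip\noindent\textbf{Part (2).}
Let $G$ be generated by $1+2R$ and $\tau=(1+\eps)c$. Since $\tau^2=1-\delta$ is a scalar, $G$ has index $2$ in $\calN$. The character $\psi(a+b\eps)=b/2\bmod2$ of $1+2R$ is invariant under conjugation and trivial on scalars, so it extends to $G$. It satisfies \eqref{eq:nontriv}, and $\psi P$ satisfies the local conditions in $V_2$ by (i) and (ii).

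Now let $\pm G=\calN$. Identify $V_2$ with $R/4$ and replace all groups by their images modulo $4$, so that $\calN$ has order $16$. Let $\xi$ satisfy the local conditions.

Suppose first that $-1\in G$, so $G=\calN$. We may assume $\xi(-1)=0$, and then $\xi(-g)=\xi(g)$ for all $g$. For $g=c$ and for $g=(1+2\eps)c$ we have $(g-1)V_2=\langle2\eps\rangle$, while $(g+1)V_2$ is $\langle2\rangle$ and $\langle2+2\eps\rangle$ respectively. So $\xi$ vanishes at these two elements, and hence on $G_0$. As $V_2^{G_0}=V_1$ is free over $\F_2[\calN/G_0]$, the class of $\xi$ is zero.

Suppose next that $-1\notin G$. Then $G$ has order $8$ and contains elements $g=\pm(1+\eps)$ and $c'=\pm c$. Since $(gc')^2=1-\delta$, we have $4\mid\delta$, and $G=\langle g,c'\rangle$ is dihedral. We may assume $\xi(g)=0$. Then $\xi(c')$ lies in $V_2^g\cap(c'-1)V_2$, and $V_2^g$ is generated by $x=\eps$ or $x=2+\eps$. If $c'=-c$ the intersection is zero. If $c'=c$ it is generated by $2\eps=(c-1)x$. In both cases $\xi$ is a coboundary.
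\end{proof}

\section{Arithmetic results}

\subsection{Galois images}

Let $H=K(j)$ and $\mu=\calO^\times$. Fix $E_0/k$ with $E_0(\C)\simeq\C/\calO$, so that its torsion subgroup is $K/\calO$ and $E_0[p^\infty]=W$. We use the main theorem of complex multiplication \cite[Theorems 5.4 and 5.7]{Shimura} in the following form.

\begin{Theorem}\label{thm:CM}
The Artin map sends $(\calO\otimes\widehat\Z)^\times$ onto $\Gal(K^{\rm ab}/H)$. If $\sigma\in\Gal(H)$ restricts to the Artin symbol of $u\in(\calO\otimes\widehat\Z)^\times$, then $\sigma$ acts on $K/\calO$ as $\zeta u^{-1}$ for some $\zeta\in\mu$.
\end{Theorem}

We have $[H:k]=2$, and the elements of $\Gal(k)$ outside $\Gal(H)$ act conjugate-linearly. So the $p$-adic representation $\rho_0$ of $E_0$ takes values in $\calN$, and it induces a surjection $\bar\rho:\Gal(k)\to\calN/\mu$. The curves over $L\supset k$ with invariant $j$ are the twists of $E_0$ by cocycles $z:\Gal(L)\to\mu$, and the twist by $z$ has representation $\sigma\mapsto z(\sigma)\rho_0(\sigma)$. Much more detailed information of this kind is in \cite{BC,LR}.

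\begin{Lemma}\label{lem:images}
An open subgroup $G\subset\calN$ is the $p$-adic image of an $\calO$-curve of degree $d$ if and only if $[\calN:\mu G]$ divides $d$.
\end{Lemma}

\begin{proof}
The fixed field $L_0$ of $\bar\rho^{-1}(\mu G/\mu)$ has degree $[\calN:\mu G]$ over $k$. If $E/L$ has image $G$, then $L\supset L_0$.

Conversely, choose $L\supset L_0$ with $[L:k]=d$, linearly disjoint from $L_0(E_0[p^\infty])$ over $L_0$. Put $\mu'=\mu\cap G$. The condition $z(\sigma)\rho_0(\sigma)\in G$ determines a cocycle $\Gal(L)\to\mu/\mu'$. It lifts to a cocycle with values in $\mu$, because Kummer theory identifies $\HH^1(L,\mu)\to\HH^1(L,\mu/\mu')$ with the surjection $L^\times/L^{\times w}\to L^\times/L^{\times[\mu:\mu']}$. The image of the resulting twist lies in $G$ and maps onto $G/\mu'$. Twist again by the class in $\HH^1(L,\mu')$ of a uniformizer at a prime of good reduction not dividing $6p$. Inertia at that prime then maps onto $\mu'$, so the image becomes $G$.
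\end{proof}

\begin{Remark}\label{rem:twists}
When $w>2$ and $K\not\subset L$, the Galois action on $\mu$ is nontrivial and $z$ need not be a character. The proof of \cite[Theorem 1.2(1)(b)]{CL} considers only twists by characters. This accounts for the factor $2$ mentioned after Theorem~\ref{thm:main1}.
\end{Remark}

\subsection{Places above $p$}

In this subsection $p$ is odd and $K_p$ is a field. Let $R_0$ be its ring of integers, normalize the valuation by $\ord(K_p^\times)=\Z$, and fix an embedding $\overline K\subset\overline{K}_p$. Identify $\Gal(K_p^{\rm ab}/K_p^{\rm nr})$ with $R_0^\times$ by letting $u$ correspond to the Artin symbol of $u^{-1}$. Let $\calF$ be the fixed field of $R^\times$. For a nonzero ideal $I\subset\mm$ of $R$, let $\calF_I$ be the fixed field of $1+I$.

By Theorem~\ref{thm:CM} we have $H\subset\calF$, and $\sigma\mapsto\zeta$ is a character of $\Gal(\calF)$. Twisting $E_0$ by its inverse gives a curve $\calE/\calF$ whose prime-to-$p$ torsion is rational, and on which $u\in R^\times=\Gal(K_p^{\rm ab}/\calF)$ acts on $W$ as multiplication by $u$. It has good reduction by the criterion of N\'eron--Ogg--Shafarevich. The reduction is supersingular because $p$ does not split.

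So $W$ lies in the formal group $\widehat\calE$, on which $R$ acts. Let $z$ be a parameter for $\widehat\calE$ and put $\nu(x)=\ord z(x)$. Then $\nu(x-x')=\ord(z(x)-z(x'))$. By Weierstrass preparation, an isogeny $\phi$ of formal groups is a unit power series times $\prod_{x'\in\ker\phi}(z-z(x'))$. Hence
\begin{equation}\label{eq:isog}
\nu(\phi x)=\sum_{x'\in\ker\phi}\nu(x+x').
\end{equation}
In particular, for $x\ne0$ we have $\nu(ax)=\nu(x)$ if $a\in R^\times$, and $\nu(ax)>\nu(x)$ if $a\in\mm$.

The next lemma belongs to the theory of Lubin--Tate groups \cite{LT} and of Gross's quasi-canonical liftings \cite{Gross}. We include a proof.

\begin{Lemma}\label{lem:unif}
Let $\beta\in\mm$ be nonzero and let $y=\beta^{-1}\in W$. Then $\nu(y)=[R_0^\times:1+\beta R]^{-1}$, and $z(y)$ is a uniformizer of $\calF_{\beta R}$.
\end{Lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $K_p$, let $q=\#R_0/\pi$, and let $p^e=[R_0:R]$. The projection $K_p/p^eR_0\to W$ is induced by an isogeny $\calE_1\to\calE$, where $R_0$ acts on the formal group of $\calE_1$. The linear coefficient of $\pi^m$ has valuation $m$, so the values of $\nu$ on the nonzero points of $\calE_1[\pi^m]$ add up to $m$. The units permute the points of exact order $\pi^m$ transitively. So each such point $x$ has
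\[
\nu(x)=(q^m-q^{m-1})^{-1}=\vol(1+\pi^mR_0)=\vol(x+p^eR_0),
\]
where $\vol$ is the Haar measure on $K_p^\times$ with $\vol(R_0^\times)=1$. By \eqref{eq:isog}, $\nu(x)=\vol(x+R)$ for every nonzero $x\in W$. Thus $\nu(y)=\vol(1+\beta R)$, as claimed. The point $y$ is defined over $\calF_{\beta R}$, which is totally ramified of degree $[R_0^\times:1+\beta R]$ over $K_p^{\rm nr}$.
\end{proof}

\begin{Proposition}\label{prop:local}
For every nonzero ideal $I\subset\mm$ of $R$, the natural map
\[
\HH^1(1+I,W)\longrightarrow\HH^1(\calF_I,\calE)
\]
is injective.
\end{Proposition}

\begin{proof}
Let $\xi$ be a cocycle in the kernel, so that $\xi(g)=gX-X$ for a point $X$ of $\calE$. After multiplying by an integer prime to $p$ we may assume that $X$ lies in the formal group.

Suppose first that $I=\alpha R$ is principal. By continuity $\xi$ vanishes on $1+p^i\alpha R$ for some $i\ge1$. It suffices to prove that $\xi$ is a coboundary in $W$ when $i=1$. Indeed, that case applied to $p^{i-1}\alpha$ allows us to lower $i$ by subtracting a torsion point from $X$.

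So let $i=1$, and put $A=(1+\alpha R)/(1+p\alpha R)$ and $y=(p\alpha)^{-1}\in W$. The coboundary $\eta(g)=gy-y$ is a bijection $A\to V_1$. The point $X$ is defined over $\calF_{p\alpha R}$. By Lemma~\ref{lem:unif}, $z(X)=\Phi(z(y))$ for a polynomial $\Phi$ over the integers of $K_p^{\rm nr}$. For $g\ne1$ in $A$, the quotient
\[
\frac{z(gX)-z(X)}{z(gy)-z(y)}
\]
is integral and congruent to $\Phi'(0)$ modulo the maximal ideal. Therefore
\begin{equation}\label{eq:ineq}
\nu(\xi(g))\ge\nu(\eta(g))\qquad(g\in A,\ g\ne1),
\end{equation}
and if this inequality is strict for one $g$, then it is strict for all.

Let $P$ be a generator of $W[\mm]$. It is an $R$-multiple of every nonzero $x\in W$. So $\nu(x)\le\nu(P)$, with equality only for $x\in W[\mm]$. Choose $g_0$ with $\eta(g_0)=P$. By \eqref{eq:ineq}, $\xi(g_0)=aP$ for some $a\in R$. Replacing $X$ by $X-ay$, we may assume that $\xi(g_0)=0$. Then \eqref{eq:ineq} is strict for all $g\ne1$.

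We claim that $\xi$ takes values in $V_1$. If $R=R_0$, this follows from \eqref{eq:ineq}, since by Lemma~\ref{lem:unif} $\nu$ decreases strictly with the order of a point. If $R\ne R_0$, it follows from Lemma~\ref{lem:U} and the relation $0=\xi(g^p)=(1+g+\dots+g^{p-1})\xi(g)$.

The minimum of $\nu$ on $V_1$ is attained at every $R$-generator of $V_1$. By strictness, $\xi$ takes values in $\mm V_1$. If $\mm=pR$, this says that $\xi=0$. Otherwise $\mm V_1=W[\mm]$ has order $p$, and $\xi$ is a homomorphism $A\to W[\mm]$ vanishing at $g_0$. Since $\#A=p^2$, there are at most $p$ such homomorphisms. One of them is the nonzero coboundary $\eps\eta$. So $\xi$ is a multiple of $\eps\eta$, which settles the principal case.

Now suppose that $I$ is not principal, so $R\ne R_0$. A lattice in $K_p$ is principal over its ring of multipliers, so $I=\alpha R'$ for an order $R'\supset R$. Write $R=\Z_p+p^eR'$. The principal case applies to $\calE/(R'/R)$, with $R'$ in place of $R$. It shows that $\xi$ becomes a coboundary in $K_p/R'$. We may therefore assume that $\xi$ takes values in $R'/R\simeq\Z/p^e$, on which $1+I$ acts trivially. By Lemma~\ref{lem:U} we have $1+I\simeq\Z_p^2$, so there are $p^{2e}$ homomorphisms $1+I\to R'/R$. The coboundary of any $x\in\alpha^{-1}R'$ is such a homomorphism. It vanishes exactly when $\alpha xR'\subset R$, that is, when $\alpha x\in p^eR'$. This gives $p^{2e}$ distinct coboundaries, and $\xi$ is one of them.
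\end{proof}

\subsection{Divisible elements of $\Sha$}

To construct counterexamples to Cassels' question we use the following criterion.

\begin{Theorem}[{\cite[Theorem 3]{Creutz1}}]\label{thm:Creutz}
For an elliptic curve $E$ over a number field $L$, we have $\Sha(E/L)\subset N\HH^1(L,E)$ if and only if the image of $\Sha^1(L,E[N];\emptyset)$ in $\Sha(E/L)$ lies in the maximal divisible subgroup $\Sha(E/L)_{\rm div}$.
\end{Theorem}

The next lemma lets us apply this without knowing that $\Sha$ is finite. Its use of a ramified cyclic extension of degree $p$ is in the spirit of Mazur and Rubin \cite{MR}.

\begin{Lemma}\label{lem:div}
Let $p$ be odd, let $E$ be an elliptic curve over a number field $F$, and let $S$ be a finite set of places. Suppose that $\xi\in\HH^1(F,E[p])$ is not in $\Sel_p(E/F)$. Then there is a finite set $\Sigma$ of primes outside $S$, of local degree one over $\Q$ and with distinct residue characteristics, with the following property. If $F'/F$ is cyclic of degree $p$ and ramified at every prime of $\Sigma$, then the image of $\xi$ in $\HH^1(F',E)$ does not lie in $\Sha(E/F')_{\rm div}$.
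\end{Lemma}

\begin{proof}
Enlarge $S$ to contain the places above $p$, the places of bad reduction and those where $\xi$ is ramified. The local-global principle holds for $(E/F,p)$, because the Sylow $p$-subgroups of $\mathrm{GL}_2(\F_p)$ are cyclic. So for each $s$ in the finite group $\Sel_p(E/F)$, the class $\xi-s$ is nonzero at some prime outside $S$. By Chebotarev's theorem it is nonzero at a set of primes of positive density. Choose one such prime $\qq_s$ for each $s$, subject to the conditions in the statement, and let $\Sigma=\{\qq_s\}$.

Let $T$ be the $p$-adic Tate module, let $\Lambda=\varprojlim\Sel_{p^i}(E/F)\subset\HH^1(F,T)$, and define $\Lambda'$ in the same way over $F'$. The quotient $\HH^1(F,T)/\Lambda$ embeds in $\prod_vT_p\HH^1(F_v,E)$, so it is torsion free. Hence an element of $\Lambda$ with trivial image in $\HH^1(F,E[p])$ lies in $p\Lambda$. The same holds for $\Lambda'$. The torsion subgroup of $\Lambda'$ is $E(F')[p^\infty]$. This equals $E(F)[p^\infty]$, since $F'/F$ is ramified at a prime outside $S$.

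Suppose that the image of $\xi$ lies in $\Sha(E/F')_{\rm div}$. Then $\res\xi$ is the reduction of some $x\in\Lambda'$. Let $\sigma$ generate $\Gal(F'/F)$. Both $\cores x$ and $(\sigma-1)x$ reduce to zero, so
\[
\cores x=px_0,\qquad(\sigma-1)x=py,\qquad\text{with }x_0\in\Lambda,\ y\in\Lambda'.
\]
In $\Lambda'\otimes\Q$ the elements $x-\res x_0$ and $y$ lie in the kernel of $\Tr=1+\sigma+\dots+\sigma^{p-1}$, on which $\sigma-1$ is invertible. As $p$ is odd, $p\equiv(\sigma-1)^2\gamma$ modulo $\Tr$ for some $\gamma\in\Z_p[\sigma]$. It follows that $x-\res x_0-(\sigma-1)\gamma y$ is torsion. After adding a torsion element to $x_0$, we may assume that it is zero.

Reducing modulo $p$ gives $\res(\xi-s)=(\sigma-1)s'$ with $s\in\Sel_p(E/F)$ and $s'\in\Sel_p(E/F')$. These classes are unramified at $\qq_s$ and at the prime above it. Since $F'/F$ is totally ramified there, restriction is an isomorphism between the unramified local cohomology groups, and $\sigma$ acts trivially on them. So $\xi-s$ vanishes at $\qq_s$, contrary to the choice of $\qq_s$.
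\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Lemmas~\ref{lem:sha} and~\ref{lem:images}, we must show that $t$ divides $[\calN:\mu G]$ for every open $G$ with $\HH^1_*(G,V_n)\ne0$, and that equality holds for one such $G$ if $t<\infty$.

Lemma~\ref{lem:split} does this when $R$ is not local. Lemma~\ref{lem:2even} does it when $p=2$ and $\Delta$ is even, since $\calN$ is then a pro-$2$ group and $\mu=\{\pm1\}$ if $8\mid\Delta$.

In the remaining cases Lemma~\ref{lem:reduce}(2) gives $G'\subset U$. So $[\calN:\mu G]$ is a multiple of
\begin{equation}\label{eq:index}
[R^\times:\mu G']=[R^\times:\mu U]\,[\mu U:\mu G'].
\end{equation}
If $p\nmid\Delta$ is inert, the first factor is $(p^2-1)/w$ for odd $p$ and $6/w$ for $p=2$. These values are attained by the groups in Lemmas~\ref{lem:inert} and~\ref{lem:2inert}. If $p\mid\Delta$ is odd, the first factor is $(p-1)/2$. It is attained by the group in Lemma~\ref{lem:ramified}(1) when $p$ does not split and $n>v_p(\Delta)$. Otherwise $p\mid f$, so $\mu=\{\pm1\}$, and $G'\ne U$ by Lemmas~\ref{lem:ramified}(2) and~\ref{lem:reduce}(1). The second factor is then divisible by $p$, and the value $p(p-1)/2$ is attained by the group in Lemma~\ref{lem:inert}.
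\end{proof}

\begin{Lemma}\label{lem:lower}
Under the hypotheses of Theorem~\ref{thm:main2}, let $E/L$ be an $\calO$-curve of degree $d$ with $p$-adic image $G$, and suppose that $pt\nmid d$. Then every nonzero $\xi\in\HH^1_*(G,V_n)$ has nonzero image in $\HH^1(L_v,E)$ for some $v\mid p$.
\end{Lemma}

\begin{proof}
The hypotheses give $p\nmid w$, so $\mu\cap U=1$. Let $M\subset LK$ be the fixed field of $\bar\rho^{-1}(\mu G'/\mu)$. Its degree over $H$ is \eqref{eq:index}. By the preceding proof,
\[
t\ \bigm|\ [M:H]\ \bigm|\ [LK:H]\ \bigm|\ d.
\]
Hence $p\nmid[LK:M]$ and $[U:G']=p^{v_p(t)}$. So either $G'=U$, or $v_p(\Delta)\ge2$ and $[U:G']=p$. In both cases, by Lemma~\ref{lem:U}, $G'=1+I$ for an ideal $I$ containing $p^2$.

The restriction of $\xi$ to $G'$ is nonzero, and it remains nonzero in $\HH^1(G',W)$. For if it were the coboundary of $x\in W$, the local condition at $1+p^2$ would give $p^2x\in p^2V_n$, and then $x\in V_n$ because $n\ge2$.

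We have $M\subset\calF_I$. The algebra $LK\otimes_M\calF_I$ has degree prime to $p$ over $\calF_I$, so the same is true of one of its factors $\calF'$. Over $\calF'$ the $p$-adic representations of $E$ and $\calE$ both take values in $U$, and they differ by a character with values in $\mu$. This character is trivial, so $E\simeq\calE$ over $\calF'$, compatibly with the identifications of their $p$-power torsion with $W$. By Proposition~\ref{prop:local} the image of $\xi|_{G'}$ in $\HH^1(\calF_I,\calE)$ is nonzero. It has $p$-power order, so it stays nonzero over $\calF'$. Finally, $\calF'$ contains a completion $L_v$ with $v\mid p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Clearly (c) implies (b), and (e) implies (d).

\smallskip\noindent\textbf{(b) or (d) implies (a).}
In case (b), the Kummer class of the point is a nonzero element of some $\Sha^1(L,E[p^n];S)$ with trivial image in $\HH^1(L,E)$. In case (d), Poitou--Tate duality gives $\Sha^1(L,E[p^n];\emptyset)\ne0$; see \cite[Theorem 2.1]{Creutz2}. Either way there is a nonzero class in $\HH^1_*(G,V_n)$ with trivial image in every $\HH^1(L_v,E)$. Lemma~\ref{lem:lower} gives $pt\mid d$.

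\smallskip\noindent\textbf{Preparation for the converse.}
Let $d=ptm$. Let $G$ and $\xi:G\to V_1$ be the group and cocycle from Lemma~\ref{lem:inert} or~\ref{lem:ramified} for which $[\calN:\mu G]=t$. We write $\xi_n$ for the nonzero class it defines in $\HH^1_*(G,V_n)$. By Lemma~\ref{lem:images} there is an $\calO$-curve $E/L_0$ of degree $t$ with image $G$. By Lemma~\ref{lem:lower}, $\xi$ has nonzero image in $\HH^1(L_{0,v},E)$ for some $v\mid p$.

Choose $B/L_0$ of degree $m$ in which $v$ splits completely and some prime of good reduction, not above $p$, is totally ramified. Then $E/B$ still has image $G$, and $\xi\notin\Sel_p(E/BK)$. The zeros of $\xi$ form a subgroup of index $p$ in $G$, whose intersection with $G'$ is normal in $G$. Let $B_\xi/B$ be the corresponding extension of degree $p$. Then $\xi$ vanishes over $B_\xi$, and $B_\xi K$ is Galois of degree $2p$ over $B$.

Let $S$ consist of the places of $B$ that are archimedean, above $p$, or bad for $E$. For any finite extension $L/B$, Lemma~\ref{lem:sha} shows that $\xi_n$ vanishes at all places of $L$ not above $S$. So $\xi_n\in\Sha^1(L,E[p^n];\emptyset)$ as soon as $\xi$ vanishes at the places of $L$ above $S$. We make two choices of such an $L$, each of degree $p$ over $B$.

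\smallskip\noindent\textbf{(a) implies (c).}
We adapt the method of \cite[Theorem 3]{DZ3}, keeping control of the degree and of the places in $S$. Let $C/B$ be the torsor under $E$ defined by $\xi$. The origin of $E$ gives a closed point $Z$ of $C$ with residue field $B_\xi$. By Riemann--Roch there is a morphism $C\to\mathbb P^1$ of degree $p$ whose fibre over $0$ is $Z$. By Hilbert's irreducibility theorem with weak approximation \cite[Chapter 3]{Serre}, there are $\theta\in B$, arbitrarily close to $0$ at the places in $S$, whose fibre is irreducible over $B(E[p^n])$ and reduced. Let $L$ be the residue field of this fibre. By Krasner's lemma we may assume that $L\otimes_BB_v\simeq B_\xi\otimes_BB_v$ for all $v\in S$.

Thus $\xi_n\in\Sha^1(L,E[p^n];\emptyset)$. It is nonzero because $L$ and $B(E[p^n])$ are linearly disjoint over $B$. As $C(L)\ne\emptyset$, it is the Kummer class of a point of $E(L)$, and this point satisfies (c).

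\smallskip\noindent\textbf{(a) implies (e).}
The field $F=BK$ is quadratic over $B$, and it contains the $p$-th roots of unity because $\det G'\subset1+p\Z_p$. Write $B_\xi K=F(\sqrt[p]a)$. This field is Galois over $B$, so $\bar a\equiv a^{\kappa}$ modulo $F^{\times p}$ with $\kappa=\pm1$, where the bar denotes conjugation over $B$. It is unramified over $F$ outside $S$.

Apply Lemma~\ref{lem:div} to $\xi$ over $F$ and the places above $S$, obtaining a set $\Sigma$. The primes in $\Sigma$ and their conjugates over $B$ are all distinct. Choose $\beta\in F^\times$ that is a $p$-th power at all places above $S$, with $v_\qq(\beta)=1$ and $v_{\bar\qq}(\beta)=0$ for $\qq\in\Sigma$. Put
\[
b=a\beta\bar\beta^{\kappa},\qquad F'=F(\sqrt[p]b).
\]
Then $F'/F$ is ramified at each prime in $\Sigma$, and it agrees with $B_\xi K/F$ locally above $S$. Since $\bar b\equiv b^\kappa$, the field $F'$ is Galois of degree $2p$ over $B$. Let $L$ be the fixed field of an involution in $\Gal(F'/B)$.

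The class $\xi$ vanishes at the places of $F'$ above $S$, and hence at those of $L$, because $[F':L]=2$. So $\xi_n\in\Sha^1(L,E[p^n];\emptyset)$. Its image in $\Sha(E/L)$ is the image of $\xi$. By Lemma~\ref{lem:div} this does not restrict into $\Sha(E/F')_{\rm div}$, so it is not in $\Sha(E/L)_{\rm div}$. Theorem~\ref{thm:Creutz} gives (e).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
For $p\le3$ see Sections~\ref{sec:p=2} and~\ref{sec:p=3}. Let $p\ge5$. We first check that $h_p\le(p+1)/3$. We have $h_5=2$ and $h_7=1$. The Fricke involution of $X_0(p)$ has at least $h(-4p)\ge h_p$ fixed points, and $X_0(p)$ has genus at most $(p+1)/12$. The Riemann--Hurwitz formula gives $h_p\le(p+13)/6$, which suffices for $p\ge11$.

An $\calO$-curve of degree $d$ has $[L:\Q]=h(\Delta)d$. If $p\nmid\Delta$, then $t\ge(p^2-1)/6\ge h_p(p-1)/2$. If $p\mid\Delta$, then $t\ge(p-1)/2$ and $h(\Delta)\ge h_p$. The last inequality is clear if $p$ ramifies in $K$. Otherwise $p\mid f$, and the class number formula for orders gives $h(\Delta)\ge\lceil(p-1)/3\rceil=\lfloor(p+1)/3\rfloor$.

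So Theorem~\ref{thm:main1} gives $d_1\ge h_p(p-1)/2$. The bound $d_2\ge h_pp(p-1)/2$ follows from Theorem~\ref{thm:main2} when $p$ does not split in $K$. When $p$ splits it follows from Theorem~\ref{thm:main1}, since then $t=\infty$, or $p\mid\Delta$ and $t=p(p-1)/2$. Both bounds are attained by the maximal order of a field of class number $h_p$ in which $p$ ramifies.
\end{proof}

\section{Explicit examples}\label{sec:examples}

We begin with split primes dividing the conductor. Here the extra factor $p$ is governed by a congruence of Wieferich type.

\begin{Proposition}\label{prop:splitf}
Let $p\mid f$ be odd and split in $K$, and let $n\ge2$, so that $t=p(p-1)/2$. Let $\calO_1$ be the order whose conductor is the prime-to-$p$ part of $f$. Let $\pp$ be a prime of $\calO_1$ above $p$, and let $\alpha$ generate the least positive power of $\pp$ that is principal. Put $t'=t$ if $\alpha^{p-1}\equiv1\bmod\bar\pp^2$, and $t'=pt$ otherwise. Then there is an $\calO$-curve $E/L$ of degree $d$ with $\Sha^1(L,E[p^n];\emptyset)\ne0$ if and only if $t'\mid d$.
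\end{Proposition}

\begin{proof}
Write $R=\{(x,y)\in\Z_p^2:x\equiv y\bmod f\}$, with the first coordinate at $\pp$. An idele $s\in K_\pp^\times$ fixes $H$ exactly when $\beta s\in(\calO\otimes\widehat\Z)^\times$ for some $\beta\in K^\times$, and such a $\beta$ lies in $\calO_1^\times\alpha^\Z$. By Theorem~\ref{thm:CM}, the image under $\bar\rho$ of a decomposition group of $H$ above $\pp$ is therefore $D/\mu$, where $D$ is the closure of $\{(x,y)\in R^\times:y\in\calO_1^\times\alpha^\Z\}$.

Suppose that $t'=pt$. Then $D\supset U$. Let $E/L$ have $\HH^1_*(G,V_n)\ne0$ and $pt\nmid d$. As in Lemma~\ref{lem:lower}, $p\nmid[LK:M]$, so some place of $LK$ above $\pp$ has local degree prime to $p$ over $M$. Its decomposition group maps onto $G'$, and no nonzero class in $\HH^1_*(G,V_n)$ vanishes there. This proves necessity. If $pt\mid d$, the construction in the proof that (a) implies (c) applies, since it does not use that $\xi$ lies outside the Selmer group.

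Suppose that $t'=t$. Necessity follows from Theorem~\ref{thm:main1}. For sufficiency take $G$ and $\xi$ from Lemma~\ref{lem:inert} and apply Lemma~\ref{lem:images}. It is enough to check local triviality over $LK$. An element $(x,y)$ of $D\cap(1+pR)$ has $x\equiv y\equiv1\bmod p^2$, so $\xi$ vanishes at the places above $\pp$, and by symmetry at those above $\bar\pp$. At any other place, inertia has finite image in the torsion-free group $G'$. So the decomposition group has procyclic image, and $\xi_n$ vanishes there too.
\end{proof}

For example, take $\Delta=-3\cdot13^2$, $p=13$ and $\alpha=(7+\sqrt{-3})/2$. Then $\alpha\equiv-19\bmod\bar\pp^2$ and $19^6\equiv-1\bmod169$, so $t'=t=78$. A nonzero class in $\Sha^1(L,E[p^n];\emptyset)$ thus occurs in degree $t$, and the conclusion of Lemma~\ref{lem:lower} fails. If $\Sha(E/L)$ is finite, then by Theorem~\ref{thm:Creutz} one of (c) and (e) holds in this degree.

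In fact (c) or (d) holds here unconditionally. By Poitou--Tate duality the kernel of $\HH^2(L,E[p^n])\to\prod_v\HH^2(L_v,E[p^n])$ is nonzero. Since $\HH^2(L,E)$ injects into $\prod_v\HH^2(L_v,E)$ when $\Sha(E/L)$ has no divisible part, the only class not covered by the previous paragraph is one with nonzero image in $\Sha(E/L)_{\rm div}$; for such a class our argument gives no conclusion. The assertion in the first sentence of this paragraph is therefore proved only when $\Sha(E/L)[13^\infty]$ is finite, and the statement in the introduction that the non-split hypothesis cannot be dropped from Theorem~\ref{thm:main2} is to be read with this proviso. Proposition~\ref{prop:splitf} and the other results of the paper do not depend on it.

\subsection{The case $p=2$}\label{sec:p=2}

Let $E_a/\Q$ be the curve $y^2=x^3+ax$, and let $P=(0,0)$. The cocycle $\psi P$ of Lemma~\ref{lem:2even}, for $\delta=-1$, comes from the class of $2$ in $\HH^1(\Q,\langle P\rangle)=\Q^\times/\Q^{\times2}$. Let $\xi_n$ be its image in $\HH^1(\Q,E_a[2^n])$, for $n\ge2$. The connecting map of the $2$-isogeny $\phi:E_a\to E_{-4a}$ sends $(x,y)$ to $x$ and $(0,0)$ to $-a$ \cite[X.4.9]{Silverman}. Over any extension of $\Q$, the class $\xi_n$ vanishes exactly when $2$ is the image of a rational point of $\phi(E_a[2^n])$. This group contains $E_{-4a}[2]$.

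Take $a=-34$ or $a=17$. By Lemma~\ref{lem:sha}, $\xi_n$ vanishes at all places other than $2$ and $17$. It vanishes at $17$, where $2$ is a square. As $17$ is a fourth power in $\Q_2$, it also vanishes at $2$: use the point $(0,0)$ for $a=-34$, and one of the points $(\pm2\sqrt{17},0)$ for $a=17$. It is globally nonzero, because the rational torsion of $E_{-4a}$ is generated by $(0,0)$.

For $a=-34$, the point $(8,40)\in E_{136}(\Q)$ maps to the class of $2$. Its image under the dual isogeny is $\pm X$, where $X=(25/4,45/8)$. So on $y^2=x^3-34x$ the point $2^{n-1}X$ is divisible by $2^n$ in every completion of $\Q$, but not over $\Q$.

For $a=17$, the image of $\xi_n$ in $\Sha(E_{17}/\Q)$ is the Lind--Reichardt curve $2y^2=1-17x^4$, which is nontrivial \cite[X.6.5]{Silverman}. The curve $E_{17}$ has analytic rank zero, so its Tate--Shafarevich group is finite \cite{Rubin}. By Theorem~\ref{thm:Creutz}, $\Sha(E_{17}/\Q)\not\subset2^n\HH^1(\Q,E_{17})$ for all $n\ge2$.

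\subsection{The case $p=3$}\label{sec:p=3}

For $\Delta=-3$ and all $n\ge2$, Creutz \cite[Section 5]{Creutz2} showed that $x^3+y^3+30z^3=0$ satisfies (c) over $\Q$, and that $x^3+y^3+138z^3=0$ satisfies (e). So the pair $(-3,3)$ must be excluded from Theorem~\ref{thm:main2}.

Now take $\Delta=-4$, for which $t=2$. The curve
\[
E:y^2+6xy+6(3+\sqrt3)y=x^3
\]
over $L=\Q(\sqrt3)$ has $c_6=0$, so $j=1728$, and $(0,0)$ has order $3$. After conjugating by an element of $R^\times$, its $3$-adic image $G$ lies in the stabilizer $(1+3R)\rtimes\langle c\rangle$ of $1/3\in V_1$. Since $[\calN:\mu G]\le2$, it is the whole stabilizer. By Lemma~\ref{lem:inert} the local-global principle fails for $(E/L,9)$, in degree $2$ rather than the degree $4$ given in \cite{CL}. By Theorem~\ref{thm:main2}, divisibility by powers of $3$ on a curve with $j=1728$ first fails in degree $6$.

\end{document}
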